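\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbf N}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\HH{{\mathbb H}}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cO{\mathcal O}
\def\DB{\underline{\Omega}}
\def\Gr{{\rm Gr}^F}
\def\DR{{\rm DR}}
\def\nCCI{X_{\rm nCCI}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
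\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\lcdef}{lcdef}

\begin{document}

\title[The sharp converse to dual KAN vanishing]{The Sharp Converse to Dual Kodaira--Akizuki--Nakano Vanishing for Arbitrary Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dirks and Olano showed that dual Kodaira--Akizuki--Nakano vanishing for one ample line bundle computes their invariant $c(X)$ when the singularities of $X$ are isolated. We remove this hypothesis. If the shifted constant sheaf is perverse outside a set of dimension $s$, then the $(s+1)$-st power of any ample line bundle computes $c(X)$, while the $s$-th power need not. In bidegree $(p,q)$ the exponent $q-p$ suffices on every equidimensional projective variety, and it is optimal in each bidegree.
\end{abstract}

\maketitle

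\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$, and let $L$ be an ample line bundle. For smooth $X$, the dual form of the Kodaira--Akizuki--Nakano (KAN) theorem gives $H^q(X,\Omega^p_X\otimes L^{-1})=0$ when $p+q<n$. On a singular variety one replaces $\Omega_X^p$ by the Du Bois complex $\DB_X^p$, and the range of vanishing depends on the singularities. Popa and Shen \cite[Thm.~C]{PS} obtained the range $p+q<n-\lcdef(X)$, where $\lcdef(X)$ is the local cohomological defect.

Chen, Dirks and Olano \cite{CDO} restrict $p$ instead. They define
\[ c(X)=\sup\{k\geq -1\mid \depth\DB_X^p\geq n-p\text{ for all }p\leq k\} \]
and prove that $c(X)\geq k$ implies
\begin{equation}\label{eq-V}
\HH^q(X,\DB_X^p\otimes L^{-1})=0\quad\text{for all } p+q<n,\ p\leq k.
\end{equation}
Let $\nCCI$ be the support of $\tau^{<0}(\Q_X^H[n])$, that is, the locus where $\Q_X[n]$ is not perverse. Their main theorem also contains the converse implication when $\nCCI$ is finite, for instance when $X$ is equidimensional with isolated singularities.

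For general $X$, Serre vanishing yields the converse after $L$ is replaced by an unspecified power. We show that some positivity is really needed, and we find the sharp threshold.

\begin{introthm}\label{thm-A}
Let $X$ be a projective variety and put $s=\dim\nCCI$. Let $L$ be an ample line bundle such that every irreducible closed $V\subseteq\nCCI$ of dimension $d>0$ satisfies
\[ (L^d\cdot V)\geq s^d,\qquad\text{with strict inequality if } d=s. \]
Then, for every $k$, the vanishing \eqref{eq-V} holds if and only if $c(X)\geq k$.
\end{introthm}

For $s=0$ the condition on $L$ is empty, and this is the theorem of \cite{CDO}.

\begin{introcor}\label{cor-B}
Let $A$ be any ample line bundle on $X$. The conclusion of Theorem~\ref{thm-A} holds for $L=A^m$ whenever $m\geq s+1$.

It also holds for $m=s\geq1$, unless $\nCCI$ has an $s$-dimensional component $Z$ with $(A^s\cdot Z)=1$. If $A$ is globally generated, such a component satisfies $(Z,A|_Z)\cong(\P^s,\cO(1))$.
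\end{introcor}

The next criterion requires no information about $\nCCI$, and it detects every level of depth. The case $r=n$ characterizes the inequality $c(X)\geq k$.

\begin{introthm}\label{thm-C}
Let $X$ be an equidimensional projective variety of dimension $n$, and let $A$ be an ample line bundle. For integers $r\leq n$ and $k\geq0$, the following are equivalent.
\begin{enumerate}
\item We have $\depth\DB_X^p\geq r-p$ for all $p\leq k$.
\item For every ample $L$, we have $\HH^q(X,\DB_X^p\otimes L^{-1})=0$ whenever $p+q<r$ and either $p\leq k$ or $q\leq k+1$.
\item For each $(p,q)$ with $0\leq p\leq k$ and $p<q<r-p$, there is an integer $m\geq q-p$ such that $\HH^q(X,\DB_X^p\otimes A^{-m})=0$.
\end{enumerate}
\end{introthm}

In particular, for $n\geq2$ the single line bundle $A^{n-1}$ computes $c(X)$. Since $\lcdef(X)=n-\min_p(p+\depth\DB_X^p)$ by \cite[Thm.~E]{MP}, we also get a converse to the theorem of Popa and Shen: for every ample $A$,
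\[ \lcdef(X)=\max\Big(\{0\}\cup\big\{n-p-q\ \big|\ 0\leq p<q,\ \HH^q(X,\DB_X^p\otimes A^{p-q})\neq0\big\}\Big). \]

\begin{rmk}
The substance of Theorem~\ref{thm-C} is (3)$\Rightarrow$(1). In the range $p\leq k$, the implication (1)$\Rightarrow$(2) is the argument of \cite{PS,CDO}; see also the appendix of \cite{Bur2}. The additional range $q\leq k+1$ comes from the weight argument of Park--Popa \cite{PP} and Burke \cite{Bur1}.
\end{rmk}

The exponents $s+1$ and $q-p$ cannot be lowered, and the strict inequality in Theorem~\ref{thm-A} cannot be dropped.

\begin{introthm}\label{thm-D}
Let $0\leq p<q$ and $n>p+q$, and put $s=q-p-1$. There are an irreducible projective $n$-fold $X$ and a very ample line bundle $A$, with $c(X)=p-1$ and $(\nCCI,A|_{\nCCI})\cong(\P^s,\cO(1))$, such that
\[ \dim\HH^b(X,\DB_X^a\otimes A^{-m})=\begin{cases}\binom{m-1}{s}&(a,b)=(p,q),\\ 0&\text{otherwise}\end{cases} \]
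for all $m\geq1$, $a\leq p$ and $a+b<n$. If $n=p+q+1$, the restriction $a\leq p$ is unnecessary.
\end{introthm}

Thus the whole of dual KAN vanishing can hold for $A,\dots,A^s$ although $\Q_X[n]$ is not perverse. This happens even for toric Gorenstein terminal Fano varieties (Example~\ref{eg-Fano}). One borderline question is not settled here: when $A$ is not globally generated, we do not determine which components of degree one cause a failure at $m=s$.

To prove the converse, we identify the first group in \eqref{eq-V} that can be non-zero with the dual of $H^0(S\otimes L)$. Here $S$ is the lowest Hodge piece of a mixed Hodge module supported on $\nCCI$. We then need an effective non-vanishing theorem for such sheaves on singular varieties. For earlier results of this kind, with quadratic bounds or with $L$ globally generated, see Dutta \cite{Dut} and Shentu--Zhao \cite[\S7]{SZ}. For the canonical bundle of a smooth variety, Han \cite{Han} proved freeness with a linear bound, and OpenAI \cite{OAI} proved Fujita's freeness conjecture.

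Our non-vanishing argument follows the strategy of \cite{OAI}. From there we take the idea of an extremal problem over bases of a linear series, its control by low-order jets, and the exclusion of positive-dimensional centers by a uniform Hilbert function bound and the Brunn--Minkowski inequality. We make two changes. First, we use a quadratic problem on log canonical threshold polytopes. This produces a divisor that is log canonical at the point in question, so it can be used with Hodge module coefficients on a singular variety. Second, we remove a multiple of a hyperplane from that divisor, which lowers the threshold from $s+1$ to $s$. The argument is given in full and assumes no result of \cite{OAI}.

Section~\ref{sec-Hodge} contains the reduction to lowest Hodge pieces, and Section~\ref{sec-Centers} constructs the divisor. We combine them in Section~\ref{sec-Proofs}, and give the examples in Section~\ref{sec-Examples}.

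\section{The First Non-vanishing Group}\label{sec-Hodge}

Varieties are reduced and defined over $\C$. In this section $X$ is projective of dimension $n$ and $L$ is ample.

\subsection{Lowest Hodge Pieces}
We write $\mathbf D$ for duality of mixed Hodge modules and $\mathbb D$ for Grothendieck duality. By definition, $\depth K\geq j$ means $\mathbb DK\in D^{\leq-j}$. The exact functors $\Gr_p\DR\colon D^b{\rm MHM}(X)\to D^b_{\rm coh}(\cO_X)$ commute with projective direct images and satisfy $\mathbb D\circ\Gr_{-p}\DR=\Gr_p\DR\circ\mathbf D$ \cite{Sa1,Sa2}. Moreover $\Gr_{-p}\DR(\Q_X^H)=\DB_X^p[-p]$ \cite{Sa4}. Put
\[ K_p=\Gr_p\DR(\mathbf D\Q_X^H)=\mathbb D(\DB_X^p)[p],\qquad M_i=M_i(X)=\cH^{-i}(\mathbf D\Q_X^H). \]
Then $\nCCI=\bigcup_{i<n}\Supp M_i$.

For $M\in{\rm MHM}(X)$, the complex $\Gr_p\DR(M)$ lies in $D^{\leq0}$. Saito's vanishing theorem \cite[Prop.~2.33]{Sa2} says that
\begin{equation}\label{eq-Saito}
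\HH^a(X,\Gr_p\DR(M)\otimes L)=0\quad\text{for }a>0.
\end{equation}
Let $p(M)$ be the least $p$ with $\Gr_p\DR(M)\neq0$, and set $p(0)=\infty$. For $p\leq p(M)$, the complex $\Gr_p\DR(M)$ is a sheaf, which we denote by $S_p(M)$. In a local embedding it is the piece $F_p$ of the underlying right $\mathcal D$-module. By strictness, the modules with $p(M)\geq p$ form a Serre subcategory, and $S_p$ is exact on it. We write $S(M)=S_{p(M)}(M)$.

By duality there is a spectral sequence
\begin{equation}\label{eq-SS}
E_2^{a,-j}=\HH^a(X,\Gr_p\DR(M_j)\otimes L)\Longrightarrow\HH^{a-j}(X,K_p\otimes L)=\HH^{j-a-p}(X,\DB_X^p\otimes L^{-1})^\vee .
\end{equation}

\begin{prop}\label{prop-Corner}
Assume $p(M_j)\geq p$ for all $j\leq i$. Then
\[ \cH^{-i}K_p\cong S_p(M_i)\qquad\text{and}\qquad\HH^{i-p}(X,\DB_X^p\otimes L^{-1})^\vee\cong H^0(X,S_p(M_i)\otimes L). \]
The last space has dimension $\sum_N h^0(S(N)\otimes L)$, where $N$ runs, with multiplicity, over the composition factors of $M_i$ with $p(N)=p$.
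\end{prop}

\begin{proof}
In \eqref{eq-SS}, the terms with $a>0$ vanish by \eqref{eq-Saito}. The terms with $a<0$ and $j\leq i$ vanish because $\Gr_p\DR(M_j)$ is a sheaf. So $E_2^{0,-i}$ is the only term of total degree $-i$, and all differentials into or out of it are zero. This gives the second isomorphism. The same argument with cohomology sheaves in place of hypercohomology gives the first. Finally, \eqref{eq-Saito} shows that $M\mapsto H^0(S_p(M)\otimes L)$ is exact on modules with $p(M)\geq p$.
\end{proof}

We recover the following description of depth, due to \cite{CDO} for $r=n$ and to \cite{Bur1} in general.

\begin{cor}\label{cor-Depth}
Let $p_r=\min_{i<r}p(M_i)$. Then $p_r=\inf\{p\mid\depth\DB_X^p<r-p\}$. In particular, $p_r\geq0$ and $c(X)=p_n-1$.
\end{cor}

\begin{proof}
The inequality $\depth\DB_X^p\geq r-p$ says that $\cH^{-i}K_p=0$ for all $i<r$. For $p\leq p_r$, these sheaves are the $S_p(M_i)$, and they all vanish exactly when $p<p_r$.
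\end{proof}

\subsection{Weights}
The next lemma is the weight argument of \cite{PP,Bur1,CDO}, applied to one composition factor at a time.

\begin{lem}\label{lem-Weight}
Assume $X$ is equidimensional, and let $N$ be a composition factor of $M_i$ with $i<n$. If $\Gr_p\DR(N)\neq0$, then $p(N)\leq p\leq i-1-p(N)$. Moreover,
\[ \dim\Supp N\leq i-1-2p(N). \]
\end{lem}

\begin{proof}
By \cite[Prop.~6.4]{PP}, the module $\mathbf DM_i=\cH^i\Q_X^H$ has weights $\leq i-1$. Thus $N$ is pure of some weight $w\geq1-i$. A polarization $\mathbf DN\cong N(w)$ gives $\mathbb D\,\Gr_p\DR(N)\cong\Gr_{-p-w}\DR(N)$. If this is non-zero, then $-p-w\geq p(N)$, which proves the first claim.

On a smooth dense open subset of its support, $N$ is a variation of Hodge structure. Let $p'\geq p(N)$ be the last index at which its filtration jumps there, and let $d=\dim\Supp N$. On that open set $\Gr_{p'+d}\DR(N)$ has exactly one non-zero term. The first claim gives $p(N)+d\leq i-1-p(N)$.
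\end{proof}

\section{Isolated Log Canonical Centers}\label{sec-Centers}

The notation of this section is independent of the rest of the paper. We write $\cJ$ for multiplier ideals \cite{Laz}, and $A_U(v)$ for the log discrepancy of a divisorial valuation $v$ over a smooth variety $U$.

\begin{thm}\label{thm-Center}
Let $Z$ be an irreducible projective variety of dimension $n\geq1$, and let $U\subseteq Z$ be a smooth dense open subset. Let $L$ be an ample line bundle with $(L^n)>n^n$, and with $(L^d\cdot V)\geq n^d$ for every irreducible closed $V\subseteq Z$ of dimension $0<d<n$.

Then there are integers $0<b<k$ and a non-zero $g\in H^0(Z,L^b)$ such that the zero locus of $\cJ(U,\frac1k\dv g)$ has an isolated point.
\end{thm}

A basis of a vector space is \emph{adapted} to a filtration if every step is spanned by basis vectors. Any two filtrations of a finite-dimensional space have a common adapted basis. This fact is used below as in \cite{AZ}. Divisors of sections are always taken on $U$.

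\subsection{Counting Exponents}
For a finite set $\Gamma\subseteq\N^d$, put
\[ \rho(\Gamma)=(d!\,\#\Gamma)^{1/d},\qquad I(\Gamma)=\frac{\rho(\Gamma)\,\#\Gamma}{d+1}. \]
We write $|\beta|$ for the sum of the coordinates of $\beta$.

\begin{lem}\label{lem-BM}
\leavevmode
\begin{enumerate}
\item We have $\sum_{\beta\in\Gamma}(|\beta|+\frac d2)\geq d\,I(\Gamma)$.
\item Let $\Gamma_0,\dots,\Gamma_m$ and $B\neq\emptyset$ be finite subsets of $\N^d$ with $\Gamma_i+B+\{0,1\}^d\subseteq\Gamma_{i+1}$ for $i<m$. Then $\rho(B)\sum_{i<m}\#\Gamma_i\leq I(\Gamma_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sum in (1) is the integral of $|y|$ over $\Gamma+[0,1]^d$. Among subsets of $\R^d_{\geq0}$ of volume $\#\Gamma$, this integral is smallest for the simplex $|y|\leq\rho(\Gamma)$, where it equals $d\,I(\Gamma)$.

For (2), apply the Brunn--Minkowski inequality to $\Gamma_i+[0,1]^d$ and $B+[0,1]^d$. Their sum lies in $\Gamma_{i+1}+[0,1]^d$, so $\rho(\Gamma_{i+1})\geq\rho(\Gamma_i)+\rho(B)$ whenever $\Gamma_i\neq\emptyset$. Hence $\rho(\Gamma_{m-j})\leq\max\{\rho(\Gamma_m)-j\rho(B),0\}$, and
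\[ \rho(B)\sum_{i<m}\#\Gamma_i\leq\int_0^{\rho(\Gamma_m)}\frac{y^d}{d!}\,dy=I(\Gamma_m).\qedhere \]
\end{proof}

We now fix the constants. Put $\gamma=(L^n)^{1/n}>n$, and set $\gamma_n=\gamma$ and $\gamma_d=n$ for $0<d<n$. Choose $r_0\geq4$ with $H=L^{r_0}$ very ample, and define
\[ C_1=r_0^{n-1}\gamma^n,\qquad C_2=8(r_0\gamma)^n,\qquad\eta=\frac{\gamma-n}{4n(n+1)C_1}. \]
Choose $0<\epsilon<\frac12$ with $3\epsilon C_2\leq(n+1)\eta$ and $(1-\epsilon)(1+n\eta)>1$. Let $h_V(a)$ be the rank of the restriction map $H^0(Z,H^a)\to H^0(V,H^a)$.

\begin{lem}\label{lem-Hilbert}
There is an integer $a>0$ such that, with $r=r_0(a+n)$, every irreducible closed $V\subseteq Z$ of dimension $d>0$ satisfies $(d!\,h_V(a))^{1/d}\geq(1-\epsilon)r\gamma_d$.
\end{lem}

\begin{proof}
The $H$-degree of $V$ is at least the integer $\delta=(r_0\gamma_d)^d$. Take general $x_0,\dots,x_{d+1}\in H^0(Z,H)$. The first $d+1$ define a finite map $V\to\P^d$ of degree at least $\delta$, and $x_{d+1}/x_0$ generates the extension of function fields. So the products of $x_{d+1}^j$ with the monomials of degree $a-j$ in $x_0,\dots,x_d$, for $0\leq j<\delta$, are linearly independent on $V$. For $a\geq\delta$ this gives $(d!\,h_V(a))^{1/d}\geq r_0\gamma_d(a-\delta)$. Since $\delta$ depends only on $d$, any large $a$ will do.
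\end{proof}

Fix such $a$ and $r$, and put
\[ R_i=H^0(Z,L^{ri})\quad(i\geq0),\qquad\ell=\dim R_m,\qquad t=\frac{n+1}{nmr}. \]
As $\dim R_i\sim(\gamma ri)^n/n!$, we can fix $m$ so large that
\begin{gather}
\frac{(n!\,\ell)^{1/n}}{mr}-\frac{nt}2\geq\frac{\gamma+n}2,\qquad n!\,\ell\leq2(\gamma mr)^n,\qquad(1-\epsilon)(1+n\eta)>1+\frac t2,\label{eq-m1}\\
(n!\,\ell)^{1/n}\leq(1-\epsilon)(1+2\epsilon)\gamma mr,\qquad\sum_{i<m}\dim R_i\geq(1-\epsilon)\frac{m\ell}{n+1}.\label{eq-m2}
\end{gather}

Given $z\in U$, choose $x_0,\dots,x_n\in H^0(Z,H)$ such that $x_0(z)\neq0$ and the $x_j/x_0$, $j\geq1$, are coordinates centered at $z$. Trivialize $H$ by $x_0$. For a non-zero section $f$ of a power of $H$, let $\nu_z(f)\in\N^n$ be the least exponent in its Taylor series, ordering by degree and then lexicographically. Then $\nu_z$ is additive on products, and it takes exactly $\dim W$ values on a finite-dimensional space $W$ of sections. Also $\{0,1\}^n\subseteq\nu_z(H^0(Z,H^n))$.

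By Lemma~\ref{lem-BM}(1) and \eqref{eq-m1}, every basis $(s_j)$ of $R_m$ adapted to $\ord_z$ satisfies
\begin{equation}\label{eq-Mean}
\frac t\ell\sum_j\ord_z(s_j)\geq\frac{\gamma+n}2>n.
\end{equation}
The multiplicity of a divisor is at most its $H$-degree, so we also have
\begin{equation}\label{eq-Max}
\ord_z(f)\leq C_1mr\quad\text{for }0\neq f\in R_m.
\end{equation}

\subsection{An Extremal Valuation}

\begin{prop}\label{prop-Extremal}
There are a prime divisor $E$ over $U$ and a non-increasing function $\varphi\colon\N\to\Q_{\geq0}$ of finite support, with $mr\ell\,\varphi(0)\leq C_2$, that have the following property. For every basis $(s_j)$ of $R_m$ adapted to $\ord_E$, put $\lambda_j=\varphi(\ord_Es_j)$ and $D=\sum_j\lambda_j\dv s_j$. Then
\begin{enumerate}
\item $\sum_j\lambda_j=t$ and $\ord_E(D)=A_U(E)$;
\item $(U,D)$ is log canonical at every point of the center of $E$ on $U$.
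\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the extremal problem.} For $x\in U$ and an ordered basis $\mathbf s=(s_j)$ of $R_m$, consider the log canonical threshold polyhedron (compare \cite{LM})
\[ P(x,\mathbf s)=\Big\{\lambda\in\R_{\geq0}^\ell\ \Big|\ \Big(U,\sum_j\lambda_j\dv s_j\Big)\text{ is log canonical at }x\Big\}. \]
It is defined by the inequalities $\sum_j\lambda_j\ord_F(s_j)\leq A_U(F)$, where $F$ runs over the finitely many divisors of a log resolution whose images contain $x$.

Only finitely many polyhedra occur. By Noetherian induction, it suffices to show that $P$ is constant on a dense open subset of any irreducible subvariety $T$ of the space of pairs $(x,\mathbf s)$. We may assume $T$ is smooth. Take a log resolution of the universal divisors on $U\times T$. After shrinking $T$, it restricts to a log resolution on every fiber, with the same orders and discrepancies. For each $F$, the condition that the marked point lie in the image of $F$ is closed on $T$. After shrinking again, it holds everywhere or nowhere. This proves the claim.

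Let $\Lambda(x,\mathbf s)$ be the intersection of $P(x,\mathbf s)$ with the hyperplane $\sum\lambda_j=t$. It is a rational polytope, and it is non-empty because some $s_j$ does not vanish at $x$. Choose $(x,\mathbf s)$ so that the Euclidean distance from $0$ to $\Lambda(x,\mathbf s)$ is \emph{maximal}. Let $\lambda\in\Q^\ell$ be the point of $\Lambda(x,\mathbf s)$ closest to $0$.

The point of the hyperplane closest to $0$ is $(t/\ell,\dots,t/\ell)$. By \eqref{eq-Mean}, some of the polytopes do not contain it. Hence $\lambda$ is not a constant vector.

The Lagrange multiplier conditions at $\lambda$ give $\tau\in\Q$ and $c\in\Q^\ell_{\geq0}$ such that
\begin{equation}\label{eq-KKT}
\lambda_j=\max\{\tau-c_j,0\},\qquad c\cdot\lambda'\leq c\cdot\lambda\ \text{ for all }\lambda'\in P(x,\mathbf s).
\end{equation}
Here $c$ is a non-negative combination of the vectors $(\ord_Fs_j)_j$ whose inequalities are equalities at $\lambda$. We have $\tau>0$ since $\lambda\neq0$, and $c\neq0$ since $\lambda$ is not constant.

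\emph{Step 2: a single valuation.} We use the summation formula of Takagi \cite{Tak} and Jow--Miller \cite[Cor.~2]{JM},
\[ \cJ\Big(\Big(\sum_j\mathfrak a_j\Big)^\theta\Big)=\sum_{\theta_j\geq0,\ \sum\theta_j=\theta}\cJ\Big(\prod_j\mathfrak a_j^{\theta_j}\Big); \]
a related use of it appears in \cite{XZ}. Choose $k>0$ such that $k/c_j$ is an integer whenever $c_j>0$. Let $\mathfrak a\subseteq\cO_U$ be the ideal generated by the corresponding $s_j^{k/c_j}$.

If $\cJ(\mathfrak a^\theta)$ is trivial at $x$, then so is one of the summands. The vector with entries $k\theta_j/c_j$ (and $0$ where $c_j=0$) then lies in $P(x,\mathbf s)$, so $k\theta\leq c\cdot\lambda$ by \eqref{eq-KKT}. Therefore $k\lct_x(\mathfrak a)\leq c\cdot\lambda$.

Let $E$ compute $\lct_x(\mathfrak a)$, and put $v=\xi\ord_E$ with $\xi=k/\ord_E(\mathfrak a)$. Then
\[ v(s_j)\geq c_j\ \text{ for all }j,\qquad A_U(v)\leq c\cdot\lambda. \]
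Define $\varphi(b)=\max\{\tau-\xi b,0\}$.

\emph{Step 3: changing the point and the basis.} Let $z\in U$ lie in the center of $E$, and let $\mathbf s'$ be a basis adapted to $\ord_E$. Each step of the filtration contains at least as many members of $\mathbf s'$ as of $\mathbf s$. So we can order $\mathbf s'$ in such a way that $v(s_j')\geq v(s_j)\geq c_j$.

Let $\lambda'$ be the point of $\Lambda(z,\mathbf s')$ closest to $0$. Then
\begin{equation}\label{eq-Chain}
c\cdot\lambda'\leq\sum_j\lambda_j'v(s_j')\leq A_U(v)\leq c\cdot\lambda.
\end{equation}
Together with \eqref{eq-KKT}, this gives
\[ \lambda\cdot\lambda'\geq\tau t-c\cdot\lambda'\geq\tau t-c\cdot\lambda=\lambda\cdot\lambda. \]
Hence $\|\lambda'\|^2\geq\|\lambda\|^2+\|\lambda'-\lambda\|^2$, and the maximality of $\|\lambda\|$ forces $\lambda'=\lambda$.

So $\sum\lambda_j\dv s_j'$ is log canonical at $z$, and equality holds throughout \eqref{eq-Chain}. In particular $v(s_j')=c_j$ if $\lambda_j>0$. If $\lambda_j=0$, then $v(s'_j)\geq c_j\geq\tau$. In both cases $\lambda_j=\varphi(\ord_Es_j')$. This proves (1) and (2).

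\emph{Step 4: the bound on $\varphi(0)=\tau$.} We have $A_U(v)=c\cdot\lambda\leq t\tau$. For $z$ in the center of $E$, the bound $\lct_z(f)\geq1/\ord_z(f)$ \cite[Prop.~9.5.13]{Laz} gives $v(f)\leq t\tau\ord_z(f)$. Thus $v(f)\geq\tau/2$ implies
\[ \ord_z(f)\geq\frac1{2t}\geq\frac{mr}{4}\geq\frac{mr}{r_0}. \]
The space $R_m=H^0(Z,H^{mr/r_0})$ surjects onto $\cO_{Z,z}/\mathfrak m_z^{mr/r_0}$. So at least $(mr/r_0)^n/n!$ members of an adapted basis have $v<\tau/2$, and each of them has weight $\lambda_j>\tau/2$. Therefore $t\geq\frac\tau2(mr/r_0)^n/n!$. By \eqref{eq-m1}, we get $\ell\tau\leq4t(r_0\gamma)^n$. Since $mrt\leq2$, this gives $mr\ell\tau\leq C_2$.
\end{proof}

Fix $E$ and $\varphi$ as in the proposition. Put $R_i^b=\{f\in R_i\mid\ord_Ef\geq b\}$ and
\[ \kappa=\sum_{b\geq0}\varphi(b)\sum_{i<m}\dim(R_i^b/R_i^{b+1}). \]
The following bound is used twice: to show that the center of $E$ is a point, and to lower the degree of $D$.

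\begin{lem}\label{lem-Kappa}
We have $r\kappa\geq\frac1n+\eta$.
\end{lem}

\begin{proof}
For $b\geq1$, put $\mu_b=\varphi(b-1)-\varphi(b)\geq0$ and $\sigma_b=\dim R_m^b/\ell$. Then
\[ \varphi(0)=\sum_b\mu_b,\qquad t=\ell\sum_b\mu_b(1-\sigma_b),\qquad\kappa=\sum_b\mu_b\sum_{i<m}\dim(R_i/R_i^b). \]
Take $z\in U$ in the center of $E$, and a basis $(s_j)$ adapted to both $\ord_E$ and $\ord_z$. Log canonicity at $z$ gives $\sum\lambda_j\ord_z(s_j)\leq n$. Moreover,
\[ \frac t\ell-\lambda_j=\sum_b\mu_b(1-\sigma_b)-\sum_{b>\ord_Es_j}\mu_b\leq\sum_{b\leq\ord_Es_j}\mu_b(1-\sigma_b). \]
By \eqref{eq-Mean} and \eqref{eq-Max}, it follows that
\[ \frac{\gamma-n}2\leq\sum_j\Big(\frac t\ell-\lambda_j\Big)\ord_z(s_j)\leq C_1mr\ell\sum_b\mu_b\sigma_b(1-\sigma_b). \]
In other words,
\begin{equation}\label{eq-Gap}
mr\ell\sum_b\mu_b\sigma_b(1-\sigma_b)\geq2n(n+1)\eta.
\end{equation}

Next, apply Lemma~\ref{lem-BM}(2) to $\Gamma_i=\nu_z(R_i^b)$ and $B=\nu_z(H^0(Z,H^a))$. Its hypothesis holds because $R_1=H^0(Z,H^{a+n})$ and $R_1R_i^b\subseteq R_{i+1}^b$. Using Lemma~\ref{lem-Hilbert} for $V=Z$, we obtain
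\[ (1-\epsilon)r\gamma\sum_{i<m}\dim R_i^b\leq\frac{(n!\,\ell)^{1/n}\,\ell\,\sigma_b^{1+1/n}}{n+1}. \]
Now \eqref{eq-m2} and the inequality $\sigma^{1/n}\leq1-(1-\sigma)/n$ give
\[ \sum_{i<m}\dim(R_i/R_i^b)\geq\frac{m\ell}{n+1}\big(1-\sigma_b^{1+1/n}-3\epsilon\big)\geq\frac{m\ell}{n+1}\Big(1-\sigma_b+\frac{\sigma_b(1-\sigma_b)}n-3\epsilon\Big). \]
Multiply by $(n+1)r\mu_b$ and sum over $b$. By \eqref{eq-Gap} and the bound on $\varphi(0)$,
\[ (n+1)r\kappa\geq mrt+2(n+1)\eta-3\epsilon C_2\geq\frac{n+1}n+(n+1)\eta.\qedhere \]
\end{proof}

\subsection{The Center}

\begin{lem}\label{lem-Point}
The center of $E$ is a point.
\end{lem}

\begin{proof}
Let $V\subseteq Z$ be the closure of the center, and suppose $d=\dim V>0$. Note that $d<n$. Realize $E$ on a smooth birational model $\pi\colon Y\to U$. Let $y\in E$ be a general point and $z=\pi(y)$. Then $V$ is smooth at $z$, the map $E\to V$ is smooth at $y$, and $K_{Y/U}=(A_U(E)-1)E$ near $y$.

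Choose $x_0,\dots,x_d\in H^0(Z,H)$ such that $x_0(z)\neq0$ and the $u_j=x_j/x_0$, $j\geq1$, restrict to coordinates on $V$ centered at $z$. Complete their pullbacks to coordinates $w_1,\dots,w_{n-d},u_1,\dots,u_d$ at $y$, with $E=\{w_1=0\}$.

Order the monomials $w^\alpha u^\beta$ first by $\alpha_1$, then by $|\beta|$, then lexicographically by $\beta$, and last lexicographically by $\alpha$. Trivialize $H$ by $x_0$, and let $\nu(f)=(\alpha,\beta)$ be the least exponent in the Taylor series of $\pi^*f$ at $y$. As before, $\nu$ is additive and takes $\dim W$ values on a space $W$ of sections. Its first coordinate is $\alpha_1=\ord_Ef$. Put
\[ \Gamma_i(\alpha)=\{\beta\mid(\alpha,\beta)\in\nu(R_i)\},\qquad B=\{\beta\mid(0,\beta)\in\nu(H^0(Z,H^a))\}. \]

If $f|_V=0$, then $\alpha_1>0$. If $f|_V\neq0$, then $\pi^*f|_E$ is a non-zero series in $u$ alone, so $\alpha=0$. Hence $\#B=h_V(a)$. Monomials in the $x_j$ show that $\{0\}\times\{0,1\}^d\subseteq\nu(H^0(Z,H^n))$. Therefore $\Gamma_i(\alpha)+B+\{0,1\}^d\subseteq\Gamma_{i+1}(\alpha)$. Lemmas~\ref{lem-BM} and~\ref{lem-Hilbert} now give, for each $\alpha$,
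\[ \sum_{\beta\in\Gamma_m(\alpha)}\Big(|\beta|+\frac d2\Big)\geq d(1-\epsilon)rn\sum_{i<m}\#\Gamma_i(\alpha). \]

Take a basis $(s_j)$ of $R_m$ with distinct values $\nu(s_j)=(\alpha^j,\beta^j)$. It is adapted to $\ord_E$. Multiply the last inequality by $\varphi(\alpha_1)$ and sum over $\alpha$. By Lemma~\ref{lem-Kappa} and \eqref{eq-m1},
\[ \sum_j\lambda_j|\beta^j|\geq d\Big((1-\epsilon)nr\kappa-\frac t2\Big)\geq d\Big((1-\epsilon)(1+n\eta)-\frac t2\Big)>d. \]

For an integer $k>\max_j|\beta^j|$, let $v_k$ be the monomial valuation with weight $k$ on $w_1$, weight $1$ on $u_1,\dots,u_d$, and weight $0$ on the other coordinates. Its center on $U$ is $z$. We have $A_U(v_k)=kA_U(E)+d$ and $v_k(s_j)=k\ord_E(s_j)+|\beta^j|$. So $D=\sum\lambda_j\dv s_j$ satisfies
\[ v_k(D)=kA_U(E)+\sum_j\lambda_j|\beta^j|>A_U(v_k). \]
This contradicts Proposition~\ref{prop-Extremal}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Center}]
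Let $x\in U$ be the center of $E$, and choose $h\in R_1$ with $h(x)\neq0$. Take a basis $(s_j)$ of $R_m$ adapted both to $\ord_E$ and to the filtration by the subspaces $h^iR_{m-i}$. Write $s_j=h^{i_j}s_j'$ with $s_j'\in R_{m-i_j}$ and $i_j$ maximal.

Since $\ord_Eh=0$, the sections $s_j/h^i$ with $i_j\geq i$ form a basis of $R_{m-i}$ adapted to $\ord_E$. Summing over $1\leq i\leq m$ gives $\sum_j\lambda_ji_j=\kappa$. The divisor $D'=\sum\lambda_j\dv s_j'$ therefore has class $\theta L$, where
\[ \theta=r(mt-\kappa)\leq\frac{n+1}n-\frac1n-\eta=1-\eta. \]
Near $x$ it agrees with $\sum\lambda_j\dv s_j$. So it is log canonical at $x$, and $\ord_E(D')=A_U(E)$.

Let $G$ be a general member of $|H|$ through $x$. For a rational number $0<\delta<\min\{1,\eta/r_0\}$, put
\[ \Delta=\Big(1-\frac\delta{A_U(E)}\Big)D'+\delta G. \]
Then $\ord_E(\Delta)\geq A_U(E)$, so $\Delta$ is not klt at $x$. The first summand is klt near $x$, and $G$ moves without base points away from $x$. By Bertini's theorem, $\Delta$ is klt on a punctured neighborhood of $x$. Its class is $\theta'L$ with $0<\theta'\leq\theta+\delta r_0<1$. Clearing denominators, we can write $\Delta=\frac1k\dv g$ with $g\in H^0(Z,L^b)$ and $b/k=\theta'$.
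\end{proof}

\section{Applications to Dual KAN Vanishing}\label{sec-Proofs}

\subsection{Sections of the Lowest Hodge Piece}
Let $N\neq0$ be a polarizable pure Hodge module with strict support an irreducible variety $Z$. It is given by a variation of Hodge structure on a smooth dense open set $U$. We use the following facts from \cite{Sa3}.
\begin{itemize}
\item The sheaf $S(N)$ is torsion-free on $Z$, and $S(N)|_U=\omega_U\otimes\cE$, where $\cE$ is the smallest non-zero Hodge subbundle.
\item Let $\pi\colon Y\to Z$ be projective and birational, and let $N_Y$ be the Hodge module with strict support $Y$ that agrees generically with $N$. Then $\pi_*S(N_Y)=S(N)$.
\end{itemize}

\begin{prop}\label{prop-Sections}
Assume $Z$ is projective of dimension $e$, and let $L$ be ample. Suppose that $(L^d\cdot V)\geq e^d$ for every irreducible closed $V\subseteq Z$ of dimension $d>0$, with strict inequality if $d=e$. Then $S(N)\otimes L$ is generated by global sections at a general point of $Z$. In particular, $H^0(Z,S(N)\otimes L)\neq0$.
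\end{prop}

\begin{proof}
The case $e=0$ is clear. Otherwise take $b$, $k$ and $g$ from Theorem~\ref{thm-Center}, and let $x$ be an isolated zero of $\cJ=\cJ(U,\frac1k\dv g)$. We derive the required Nadel-type vanishing from \eqref{eq-Saito} by the usual covering argument.

Adjoin to $\C(Z)$ the $k$-th roots of the local equations of $g$ on a finite trivializing cover. Let $f\colon Z'\to Z$ be the normalization in this Galois extension, and let $G$ be the Galois group. The zero divisor of $f^*g$ is $kD'$, where $D'$ is a $G$-invariant effective Cartier divisor. Since $b<k$, the line bundle $f^*L(-D')$ is ample.

Let $N'$ be the Hodge module with strict support $Z'$ defined by the pulled-back variation. As $f$ is finite, $f_*N'$ has strict support $Z$, and its $G$-invariant part is $N$. Thus $(f_*S(N'))^G=S(N)$. Consider the subsheaf
\[ \cF=\big(f_*(S(N')(-D'))\big)^G\subseteq S(N). \]
It is a direct summand of $f_*(S(N')(-D'))$. So \eqref{eq-Saito}, applied on $Z'$, gives $H^1(Z,\cF\otimes L)=0$.

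Let $\pi\colon Y\to Z'$ be a $G$-equivariant resolution, and put $h=f\circ\pi$. The variation pulls back to all of $h^{-1}(U)$, so
\[ \cF|_U=\cE\otimes\big(h_*\omega_Y(-\pi^*D')\big)^G\big|_U. \]
Over $U$, the invariant sections of $h_*\omega_Y$ are the forms $h^*\psi$ with $\psi$ a section of $\omega_U$. By change of variables, $h^*\psi$ lies in $\omega_Y(-\pi^*D')$ exactly when $|\psi|^2|g|^{-2/k}$ is locally integrable. Hence $\cF|_U=\cJ\cdot S(N)|_U$.

It follows that $x$ is an isolated point of the support of $S(N)/\cF$, and that the stalk there surjects onto the fiber of $S(N)$ at $x$. Since $H^1(Z,\cF\otimes L)=0$, the sheaf $S(N)\otimes L$ is generated at $x$, hence on a neighborhood of $x$.
\end{proof}

\subsection{Proofs of the Converse Theorems}
We return to the notation of Section~\ref{sec-Hodge}.

\begin{proof}[Proof of Theorem~\ref{thm-A}]
If $c(X)\geq k$, then $p(M_i)>k$ for all $i<n$ by Corollary~\ref{cor-Depth}. Proposition~\ref{prop-Corner} then gives \eqref{eq-V}.

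Suppose instead that $p=c(X)+1\leq k$. By Corollary~\ref{cor-Depth}, we have $p(M_j)\geq p$ for all $j<n$, with equality for some index $i<n$. Choose a composition factor $N$ of $M_i$ with $p(N)=p$. Its support $Z\subseteq\nCCI$ has dimension at most $s$, so $L|_Z$ satisfies the hypothesis of Proposition~\ref{prop-Sections}. Hence $h^0(S(N)\otimes L)>0$. By Proposition~\ref{prop-Corner}, we get $\HH^{i-p}(X,\DB_X^p\otimes L^{-1})\neq0$, so \eqref{eq-V} fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-B}]
The first two claims follow from $(L^d\cdot V)=m^d(A^d\cdot V)$. If $A$ is globally generated and $(A^s\cdot Z)=1$, then $s+1$ general sections define a finite birational morphism $Z\to\P^s$. It is an isomorphism because $\P^s$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Assume (1), and suppose $\HH^q(X,\DB_X^p\otimes L^{-1})\neq0$ with $p+q<r$. By \eqref{eq-Saito} and \eqref{eq-SS}, some $M_i$ with $i\leq p+q$ has a composition factor $N$ with $\Gr_p\DR(N)\neq0$. Corollary~\ref{cor-Depth} gives $p(N)\geq k+1$. Lemma~\ref{lem-Weight} then yields
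\[ k+1\leq p\leq p+q-k-2. \]
So $p>k$ and $q>k+1$, which proves (2). Clearly (2) implies (3).

Now suppose (1) fails, so that $p=p_r$ satisfies $0\leq p\leq k$. Choose $i<r$ and a composition factor $N$ of $M_i$ with $p(N)=p$, and put $q=i-p$. By Lemma~\ref{lem-Weight},
\[ 0\leq\dim\Supp N\leq q-p-1. \]
Thus $p<q<r-p$, and Proposition~\ref{prop-Sections} applies to $N$ and $A^m$ for every $m\geq q-p$. By Proposition~\ref{prop-Corner}, we have $\HH^q(X,\DB_X^p\otimes A^{-m})\neq0$ for all these $m$. So (3) fails.
\end{proof}

\section{Examples: Pinched Cones}\label{sec-Examples}

Let $Y$ be a variety of dimension $e$ such that $\Q_Y[e]$ is perverse away from a point $o$. For $i<e$, the module $M_i(Y)$ is supported at $o$, and as mixed Hodge structures
\begin{equation}\label{eq-Local}
M_i(Y)\cong H^i_{\{o\}}(Y,\Q)^\vee.
\end{equation}
To see this, apply the left $t$-exact functor $i_o^!$ to the triangle $\tau^{<e}\Q^H_Y\to\Q_Y^H\to\tau^{\geq e}\Q_Y^H$.

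\begin{lem}\label{lem-Pinch}
Let $p\geq0$ and $e\geq2p+2$. There is an irreducible projective variety $Y=Y_{p,e}$ of dimension $e$ such that $Y_{\rm nCCI}$ is a point and $M_{2p+1}(Y)=\Q(p)$. All other $M_i(Y)$ with $i<e$ vanish, except that $M_{4p+1}(Y)=\Q(2p)$ if $p>0$ and $4p+1<e$.
\end{lem}

\begin{proof}
We use the standard pinching construction. Let $D\subset Y'$ be a closed subvariety of a projective variety with homogeneous coordinate ring $R'$. Let $y_0,\dots,y_d$ be linear forms defining a finite surjection $D\to T=\P^d$. The ring $R'$ is finite over its subring $R=\C[y_0,\dots,y_d]+I_D$, so $R$ is finitely generated. Put $Y={\rm Proj}\,R$. Then $T\subset Y$, and the finite map $\nu\colon Y'\to Y$ satisfies $\nu^{-1}(T)=D$ and is an isomorphism over $Y\setminus T$.

For $p=0$, take $Y'=\P^e$, with $D$ two points and $T=\{o\}$. The link of $o$ consists of two spheres of dimension $2e-1$, so the claim follows from \eqref{eq-Local}.

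Now let $p>0$ and $k=e-2p-1\geq1$. Let $Q$ be a smooth quadric of dimension $2p$, with a smooth hyperplane section $Q_0$. Let $Y'$ be the projective cone over the Segre embedding of $Q\times\P^k$, and let $D$ be the cone over $Q_0\times\P^k$. Take for $y_0$ the cone coordinate, and for $y_1,\dots,y_{e-1}$ general linear forms vanishing at the vertex. Then $T=\P^{e-1}$, and the vertex is the only preimage of its image $o\in Y$.

There is an exact triangle $\Q_Y\to\nu_*\Q_{Y'}\to C$, where $C$ is the cone of $\Q_T\to\nu_*\Q_D$. Away from the vertex, $Y'$ and $D$ are smooth. So away from $o$, the map $\Q_T[e-1]\to\nu_*\Q_D[e-1]$ is a split injection of perverse sheaves. There $\Q_Y[e]$ is an extension of the perverse sheaves $\nu_*\Q_{Y'}[e]$ and $C[e-1]$, and hence is perverse.

Let $j\colon Y\setminus T\to Y$ be the inclusion. Let $D^\circ\subset Y^\circ$ be the punctured affine cones over $Q_0\times\P^k\subset Q\times\P^k$. Since $H^i_{\{o\}}(T,\Q)=0$ for $i\neq2e-2$, and the affine cones are contractible, we have
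\[ H^i_{\{o\}}(Y,\Q)\cong H^i_{\{o\}}(Y,j_!\Q)\cong H^{i-1}(Y^\circ,D^\circ;\Q)\quad\text{for }i<e. \]
The pair $(Y^\circ,D^\circ)$ is a $\C^*$-bundle over a pair with cohomology $H^*_c(Q\setminus Q_0)\otimes H^*(\P^k)$. As $\cO_Q(1)$ is trivial on $Q\setminus Q_0$, the Euler class acts, up to sign, as the hyperplane class of $\P^k$. Its cokernel is $H_c^*(Q\setminus Q_0)$, and its kernel lies in degrees at least $2p+2k\geq e$. The Gysin sequence gives
\[ H^i_{\{o\}}(Y,\Q)\cong H_c^{i-1}(Q\setminus Q_0)\quad\text{for }i<e. \]
The only non-zero compactly supported cohomology groups of the affine quadric $Q\setminus Q_0$ are $H_c^{2p}=\Q(-p)$ and $H_c^{4p}=\Q(-2p)$. We conclude by \eqref{eq-Local}.
\end{proof}

Let $W$ be a smooth irreducible projective variety of dimension $s$, and let $X=Y_{p,e}\times W$. Then
\[ M_{i+s}(X)=M_i(Y_{p,e})\boxtimes\Q_W^H[s](s), \]
so $\nCCI=\{o\}\times W$. The first non-zero module is $M_{2p+1+s}(X)$, and
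\begin{equation}\label{eq-Product}
\Gr_{p+l}\DR(M_{2p+1+s}(X))=\Omega_W^{s-l}[l].
\end{equation}
Every other $M_i(X)$ with $i<\dim X$ has $p(M_i(X))>p$. By Corollary~\ref{cor-Depth}, we get $c(X)=p-1$.

\begin{proof}[Proof of Theorem~\ref{thm-D}]
Take $W=\P^s$ and $e=n-s\geq2p+2$. Let $A$ be the box product of a very ample line bundle on $Y_{p,e}$ with $\cO(1)$. Note that $2p+1+s=p+q$.

Let $a\leq p$ and $a+b<n$. By Proposition~\ref{prop-Corner}, the group $\HH^b(X,\DB_X^a\otimes A^{-m})$ vanishes unless $(a,b)=(p,q)$. In that case it is dual to $H^0(\P^s,\omega_{\P^s}(m))$, which has dimension $\binom{m-1}s$.

If $n=p+q+1$, then $M_i=0$ for $i<n-1$. Let $a=p+l$ with $l>0$, and let $a+b<n$. By \eqref{eq-Saito} and \eqref{eq-Product}, the only term of \eqref{eq-SS} that can contribute is $H^l(\P^s,\Omega_{\P^s}^{s-l}(m))$. It is zero by Bott vanishing.
\end{proof}

\begin{rmk}
For $r=n$, the range of bidegrees in Theorem~\ref{thm-C}(2) is also optimal. Given $p>k$ and $q>k+1$ with $p+q<n$, there is an $n$-fold $X$ with $c(X)\geq k$ and $\HH^q(X,\DB_X^p\otimes L^{-1})\neq0$ for some ample $L$.

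For $q>p$, use Theorem~\ref{thm-D}. For $q\leq p$, put $l=p-q+1$ and $X=Y_{q-1,n-l}\times W$, where $W$ is smooth of dimension $l$ with $\omega_W$ ample. Then $c(X)=q-2\geq k$. Choose $L$ ample with $L|_{\{o\}\times W}=\omega_W$. By \eqref{eq-SS} and \eqref{eq-Product}, the group in question is dual to $H^l(W,\omega_W)\neq0$.
\end{rmk}

The varieties $Y_{p,e}$ are not normal. The exponent $s+1$ is needed for mild singularities as well.

\begin{eg}\label{eg-Fano}
Let $Y$ be the projective cone over $\P^1\times\P^1\times\P^1\subset\P^7$. By \eqref{eq-Local} and the Gysin sequence, $M_3(Y)=\Q(1)^{\oplus2}$ and $M_i(Y)=0$ for $i<3$. So $X=Y\times\P^s$ is a toric Gorenstein terminal Fano variety with $c(X)=0$ and $\nCCI\cong\P^s$. For $A=\cO(1)\boxtimes\cO(1)$, the proof of Theorem~\ref{thm-D} gives
\[ \HH^q(X,\DB_X^p\otimes A^{-m})=0\quad\text{for all }p+q<\dim X\text{ and }1\leq m\leq s. \]
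In particular, the converse in \cite{CDO} does not extend unchanged even to a fivefold whose singular locus is a line.
\end{eg}

\end{document}
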